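\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}

\title{Finite-dimensional attractors for a semilinear heat equation with
thermodynamically admissible memory and non-local diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semilinear heat equation with long time memory and non-local diffusion is
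studied in the space of past histories. A compact attractor is obtained for
every integrable kernel compatible with the second law of thermodynamics, with
merely continuous nonlinearities of arbitrary growth, in any dimension. Under
natural uniqueness assumptions, an exponential attractor exists in every
exponentially weighted phase space on which the equation makes sense, and the
global attractor is then regular and finite-dimensional. For non-negative
non-increasing kernels, the conditions on the kernel are shown to be necessary.
The results are also new for the local Coleman--Gurtin equation.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine for which memory kernels, and in which
phase spaces, the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-a(l(u))\Delta u-\displaystyle\int_0^\infty k(s)\Delta u(t-s)\,ds+f(u)=g
 &\text{in }\Omega\times(0,\infty),\\
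u=0&\text{on }\partial\Omega\times\R,\\
u(0)=u_0,\qquad u(t)=\phi(t)\ \text{ for }t<0&\text{in }\Omega,
\end{cases}
\end{equation}
has global and exponential attractors, with no restriction on the growth of
$f$. Here $\Omega\subset\R^N$ is bounded and $l$ is a linear functional on
$L^2(\Omega)$. For constant $a$, this is the Coleman--Gurtin model of a heat
conductor with memory \cite{CG}. Coefficients of the form $a(l(u))$ describe
diffusion governed by a global quantity, such as the size of a population
\cite{CL}.

There are two usual ways of turning \eqref{P} into a dynamical system. The
first, due to Dafermos \cite{D}, adds the integrated history
$\eta^t(s)=\int_{t-s}^tu(r)\,dr$ as a new unknown. The standard hypothesis is
then that $k(\infty)=0$ and that $\mu=-k'$ satisfies
\begin{equation}\label{Daf}
\mu\in C^1(\R^+)\cap L^1(\R^+),\qquad \mu\ge0,\qquad \mu'+\delta\mu\le0
\quad\text{for some }\delta>0.
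\end{equation}
For the local equation, absorbing sets and attractors were obtained in this way
in \cite{GPM1,GPM2,CM}, and exponential attractors in \cite{CPS}. The most
general results on exponential attractors that we know of are those of
Chekroun, Di Plinio, Glatt-Holtz and Pata \cite{CDGP} and of Conti, Marchini
and Pata \cite{CMP}, for $N=3$ and $f$ of at most quintic growth, and that of
Di Plinio \cite{DP}, for $N=2$, $f$ of polynomial growth and anisotropic
conductivity. In \cite{CDGP,DP} condition \eqref{Daf} is relaxed to
$k\le\Theta\mu$, but $k$ is still bounded, convex and exponentially decaying.
These two papers also prove attraction in stronger norms, which we do not
pursue.

The second way keeps the history itself as a variable \cite{CGSV} and works in
\[
X_\gamma=L^2(\Omega)\times\Big\{\phi:\ \int_{-\infty}^0e^{\gamma s}
\|\phi(s)\|_{H_0^1}^2\,ds<\infty\Big\}.
\]
The closest predecessor of the present work is the theorem of Xu, Caraballo and
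Valero \cite{XCV}. It states that \eqref{P} has a connected global attractor in
$X_\gamma$ if \eqref{Daf} holds, $f$ is a polynomial of odd degree with
positive leading coefficient, $a$ is locally Lipschitz with
$0<m\le a\le\tilde m$, and $0<\gamma<\min\{m\lambda_1,\delta\}$, where
$\lambda_1$ is the first Dirichlet eigenvalue. The dimension of the attractor
is not addressed there. Moreover, \eqref{Daf} lets $\mu$ be singular but forces
$k$ to be bounded. It therefore excludes $k(s)=s^{-\alpha}e^{-\delta s}$, which
is one of the motivations of \cite{XCV}.

We do not use the Dafermos variable, and we replace \eqref{Daf} by
\begin{equation}\label{thermo}
k\in L^1(\R^+),\qquad m+\int_0^\infty k(s)\cos(\omega s)\,ds>0
\quad\text{for all }\omega\ge0.
\end{equation}
For $a\equiv m$, this is the restriction that the second law of thermodynamics
places on the heat flux \cite{GG}. The kernel may be unbounded, may change sign
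and may decay slowly. Our results hold on any bounded open set, in any
dimension, with no upper bound on $a$ and no growth condition on $f$.
\begin{enumerate}
\item If $a\ge m$ and $f$ are merely continuous and $f$ is dissipative, the
weak solutions are attracted by a compact invariant set $\cA$, which does not
depend on $\gamma$ (Theorem~\ref{thmA}).
\item If, in addition, $a$ is locally Lipschitz and $f$ is one-sided Lipschitz,
then \eqref{P} is solvable for all data in $X_\gamma$ if and only if
$\sum_ne^{\gamma n}(\int_n^{n+1}|k|)^2<\infty$. For every such $\gamma$ there
is an exponential attractor in $X_\gamma$, and $\cA$ is connected, regular and
of finite fractal dimension (Theorem~\ref{thmB}). Under \eqref{Daf} this covers
all $\gamma<2\delta$.
\item For non-negative non-increasing kernels, \eqref{thermo} is necessary for
the first statement, and exponential decay of $k$ is necessary for exponential
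attraction (Proposition~\ref{sharp}).
\end{enumerate}
We do not claim that \eqref{thermo} is necessary for non-monotone kernels, and
we leave open whether $\cA$ is finite-dimensional when $k$ decays more slowly
than every exponential.

Two devices make this possible. The first is a version of the classical
Plancherel inequality for Volterra operators \cite[Chapter~16]{GLS} which is
localized in time. It uses slowly varying cut-offs, in the spirit of
Sj\"ostrand \cite{Sj}, and we combine it with the energy method \cite{Ball}.
(A coercivity condition on the total memory operator was recently used for
well-posedness with finite delay in \cite{Ts}.) The second is
Lemma~\ref{key}, which yields compactness of normalized differences of
solutions without any bound on $f(u)-f(v)$. For equations without memory, this
difference is controlled by Kato's inequality \cite{SZ,PPZ}, but the memory
term destroys that argument. We apply the Aubin--Lions theorem to a nonlinear
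function of $u-v$ instead, an idea borrowed from the theory of parabolic
equations with $L^1$ data \cite{Po}. The covering argument is a variant of
those in \cite{EMZ,MP}.

The paper is organized as follows. Section~\ref{s2} contains the assumptions
and the functional setting. In Section~\ref{s3} we construct first the global
attractor and then the exponential attractor, and we discuss optimality. The
Appendix contains the proofs of a chain rule and of the existence theorem.

\section{Setting of the non-local equation with memory}\label{s2}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded open set, and let $A=-\Delta$
with Dirichlet conditions. Writing $(k*u)(t)=\int_0^\infty k(s)u(t-s)\,ds$, the
equation in \eqref{P} reads
\begin{equation}\label{eq}
u'+a(l(u))Au+A(k*u)+f(u)=g.
\end{equation}

\subsection{Assumptions}

Let $k_c(\omega)=\int_0^\infty k(s)\cos(\omega s)\,ds$ and
$k_n=\int_n^{n+1}|k(s)|\,ds$. The basic hypotheses are:
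\begin{itemize}
\item[$(H_1)$] $a\in C(\R)$, $a\ge m>0$, $l\in\mathcal L(L^2(\Omega);\R)$ and
$g\in L^2(\Omega)$;
\item[$(H_2)$] $k\in L^1(\R^+)$ and $m_*:=m+\inf_{\omega\ge0}k_c(\omega)>0$;
\item[$(H_3)$] $f\in C(\R)$ and $f(r)r\ge-\nu r^2-c_0$ for all $r$, where
$0\le\nu<m_*\lambda_1$ and $c_0\ge0$.
\end{itemize}
Since $k_c$ is continuous and vanishes at infinity, $(H_2)$ is the same as
\eqref{thermo}. Subtracting $f(0)$ from $f$ and $g$, and slightly increasing
$\nu$, we may assume that $f(0)=0$. We set $\beta=m_*-\nu/\lambda_1>0$. Some
results also require:
\begin{itemize}
\item[$(H_4)$] $a$ is locally Lipschitz, and $f_K(r):=f(r)+Kr$ is
non-decreasing for some $K\ge0$;
\item[$(D_\gamma)$] $\kappa_\gamma^2:=\sum_{n\ge0}e^{\gamma n}k_n^2<\infty$.
\end{itemize}

\begin{remark}
\begin{enumerate}
\item An integrable kernel which is non-negative, non-increasing and convex
satisfies $k_c\ge0$ \cite[Chapter~16]{GLS}, hence $(H_2)$ with $m_*=m$.
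Examples are $s^{-\alpha}e^{-\delta s}$ with $0\le\alpha<1$, and $(1+s)^{-p}$
with $p>1$. Condition $(H_2)$ also holds for $e^{-\delta s}\cos(\omega_0s)$,
and for any $k$ with $\|k\|_{L^1}<m$.
\item Condition \eqref{Daf} gives $\delta k\le-k'$, so
$k(s)\le k(0)e^{-\delta s}$. Thus the hypotheses of \cite{XCV} imply
$(H_1)$--$(H_4)$, and $(D_\gamma)$ for all $\gamma<2\delta$.
\item $(D_\gamma)$ holds for some $\gamma>0$ if and only if
$\int_0^\infty e^{\epsilon s}|k(s)|\,ds<\infty$ for some $\epsilon>0$.
\end{enumerate}
\end{remark}

\subsection{Notations}

We write $H=L^2(\Omega)$ and $V=H_0^1(\Omega)$, with inner products
$(\cdot,\cdot)$ and $((\cdot,\cdot))=(\nabla\cdot,\nabla\cdot)$ and norms
$|\cdot|$ and $\|\cdot\|$. The norm of $V^*$ is $\|\cdot\|_*$, and
$D(A)=\{v\in V:Av\in H\}$ is normed by $|Av|$. The eigenfunctions $e_j$ of $A$,
with eigenvalues $\lambda_j$, are orthonormal in $H$. We abbreviate
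$\|w\|_{(s,t)}=\|w\|_{L^2(s,t;V)}$, and we let $w^+$ be equal to $w$ for $t\ge0$
and to zero for $t<0$. For $\gamma>0$, the norms
\[
\|\phi\|_\gamma^2=\int_{-\infty}^0e^{\gamma s}\|\phi(s)\|^2ds,\qquad
\|\phi\|_b=\sup_{s\le0}\|\phi\|_{(s-1,s)}
\]
define spaces $L^2_\gamma\supset L^2_b$. We put $X_\gamma=H\times L^2_\gamma$
and $X_b=H\times L^2_b$. Distances, Hausdorff semidistances and the fractal
(upper box-counting) dimension $\dim$ refer to $X_\gamma$. The \emph{state} of
a function $u$ at time $t$ is
\[
\uu(t)=\big(u(t),\,u(t+\cdot)|_{(-\infty,0)}\big).
\]

A \emph{weak solution} of \eqref{P} is a function $u$ with $\uu(0)=(u_0,\phi)$
such that, for every $T>0$,
\[
u\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad f(u)\in L^1(\Omega\times(0,T)),\qquad
k*u\in L^2(0,T;V),
\]
the integral defining $k*u$ converges absolutely in $V$ for a.e.\ $t>0$, and
\eqref{eq} holds in the sense of distributions. The value $u(0)$ makes sense
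because $u'\in L^1(0,T;V^*+L^1(\Omega))$. We denote by $\cK$ the set of
\emph{complete bounded solutions}. These solve \eqref{eq} in the same sense on
all of $\R$ and satisfy $u\in L^\infty(\R;H)$ and
$\sup_t\|u\|_{(t-1,t)}<\infty$. Finally,
\[
\cA=\{\uu(0):u\in\cK\}.
\]

\section{Main results}\label{s3}

We begin with the contribution of the initial history. For $t>0$ we have
$k*u=k*u^++\cJ\phi$, where
\[
(\cJ\phi)(t)=\int_t^\infty k(s)\phi(t-s)\,ds.
\]

\begin{lemma}\label{J}
Let $k\in L^1(\R^+)$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] If $\phi\in L^2_b$, then
$\|\cJ\phi\|_{(n,n+1)}\le2\|\phi\|_b\sum_{j\ge n}k_j$.
\item[(ii)] If $(D_\gamma)$ holds and $\phi\in L^2_\gamma$, then
$\|\cJ\phi\|_{(n,n+1)}\le2e^{\gamma/2}\kappa_\gamma e^{-\gamma n/2}\|\phi\|_\gamma$.
\item[(iii)] If $(D_\gamma)$ fails, there is $\phi\in L^2_\gamma$ with
$\int_t^\infty|k(s)|\,\|\phi(t-s)\|\,ds=\infty$ for all $t\in(0,1)$.
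\end{enumerate}
In (i) and (ii) the integral converges absolutely for a.e.\ $t$, and $V$ may be
replaced by $H$.
\end{lemma}

\begin{proof}
Let $\phi_j=\|\phi\|_{(-j-1,-j)}$. If $t\in(n,n+1)$ and $t-s\in(-j-1,-j)$, then
$s\in(n+j,n+j+2)$. Young's inequality for convolutions, applied to $|k|$ and
$\|\phi(\cdot)\|$, gives
\[
\|\cJ\phi\|_{(n,n+1)}\le\sum_{j\ge0}(k_{n+j}+k_{n+j+1})\phi_j.
\]
This proves (i). It also proves (ii), by the Cauchy--Schwarz inequality and
$\sum_je^{-\gamma j}\phi_j^2\le e^\gamma\|\phi\|_\gamma^2$.

If $(D_\gamma)$ fails, there are $c_n\ge0$ with
$\sum e^{-\gamma n}c_n^2<\infty$ and $\sum c_nk_n=\infty$. Take $v\in V$ with
$\|v\|=1$ and set $\phi(-s)=(c_n+c_{n+1})v$ for $s\in[n,n+1)$. Then
$\phi\in L^2_\gamma$, and $\|\phi(t-s)\|\ge c_n$ whenever $t\in(0,1)$,
$s\in[n,n+1)$ and $n\ge1$. This gives (iii).
\end{proof}

The next lemma takes the place of the Dafermos transformation. For $\sigma\ge0$
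and $L\ge1$, let
\[
\varepsilon_\sigma=\int_0^\infty|k(s)|(e^{\sigma s/2}-1)\,ds,\qquad
k^L(s)=|k(s)|\min\{1,s/L\}.
\]
Given $t$, let $\theta$ be the continuous function which equals $0$ on
$(-\infty,t-2L]$, equals $1$ on $[t-L,\infty)$ and is affine in between.

\begin{lemma}\label{pos}
Assume $(H_2)$. For a function $w$ with values in a real Hilbert space $E$, put
$q_w=m\|w\|_E^2+(k*w,w)_E$.
\begin{enumerate}
\item[(i)] If $w\in L^2(0,t;E)$, $w=0$ on $(-\infty,0)$ and
$\varepsilon_\sigma<\infty$, then
\[
\int_0^te^{\sigma r}q_w\,dr\ge(m_*-\varepsilon_\sigma)\int_0^te^{\sigma r}\|w\|_E^2\,dr.
\]
\item[(ii)] If $E=V$, $\sup_{r\le t}\|w\|_{(r-1,r)}<\infty$ and
$x=\|\theta w\|_{(t-2L,t)}$, then
\[
\int_{t-2L}^t\theta^2q_w\,dr\ge m_*x^2-x\int_0^\infty k^L(s)\|w\|_{(t-s-2L,t-s)}\,ds.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in L^2(-\infty,t;E)$ be extended by zero. The real part of the Fourier
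transform of $k$ is $k_c$, so Plancherel's theorem gives
$\int_{-\infty}^tq_y\ge m_*\int_{-\infty}^t\|y\|_E^2$. We apply this to
$y=\chi w$, for a weight $\chi$, and use
\[
\chi(r)(k*w)(r)=(k*y)(r)+\int_0^\infty k(s)\big(\chi(r)-\chi(r-s)\big)w(r-s)\,ds.
\]
For $\chi(r)=e^{\sigma r/2}$, the last term is the convolution of $y$ with
$k(s)(e^{\sigma s/2}-1)$, and (i) follows. For $\chi=\theta$, we have
$|\theta(r)-\theta(r-s)|\le\min\{1,s/L\}$, and (ii) follows from Minkowski's
inequality.
\end{proof}

Since $f(u)$ is only integrable, we need a chain rule for such terms. It is
essentially known (see \cite{Po}). We prove it in the Appendix, together with
the existence theorem.

\begin{lemma}\label{chain}
Let $Q=\Omega\times(0,T)$, and let $w\in L^\infty(0,T;H)\cap L^2(0,T;V)$ satisfy
$w'=\xi-b$ in $\mathcal D'(Q)$, where $\xi\in L^2(0,T;V^*)$, $b\in L^1(Q)$ and
the negative part of $bw$ is integrable. Then $w\in C([0,T];H)$,
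$bw\in L^1(Q)$, and
\begin{equation}\label{energy}
\frac12\frac d{dt}|w|^2+\int_\Omega bw\,dx=\langle\xi,w\rangle.
\end{equation}
If $\psi\in C^1_b(\R)$, $\psi(0)=0$, $\Psi(r)=\int_0^r\psi$ and
$\zeta\in C^1_b(\Omega)$, then also
\begin{equation}\label{renorm}
\frac d{dt}\int_\Omega\Psi(w)\zeta\,dx
=\langle\xi,\psi(w)\zeta\rangle-\int_\Omega b\psi(w)\zeta\,dx.
\end{equation}
Both identities hold after integration between any two times in $[0,T]$.
\end{lemma}

By $(H_3)$, the lemma applies to every weak solution with $b=f(u)$. We write
$(f(u),u)$ for $\int_\Omega f(u)u\,dx$.

Given $\gamma>0$, we call a set $B$ of initial data \emph{admissible} if it is
bounded in $X_b$, or if $(D_\gamma)$ holds and it is bounded in $X_\gamma$. In
both cases $B$ is bounded in $X_\gamma$. By Lemma~\ref{J},
$\|\cJ\phi\|_{(n,n+1)}$ is bounded and tends to zero as $n\to\infty$, uniformly
on $B$.

\begin{theorem}\label{exist}
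Assume $(H_1)$--$(H_3)$. For every datum in an admissible set, problem
\eqref{P} has a weak solution. The same is true if $a(l(u))$ and $g$ are
replaced by given bounded continuous functions $\tilde a(t)\ge m$ and
$\tilde g(t)\in H$.
\end{theorem}

We turn to the long time behavior. Since $\|k^L\|_{L^1}\to0$ as $L\to\infty$,
we can fix $L\ge1$ such that
\begin{equation}\label{L}
\frac2{L\lambda_1}+2\|k^L\|_{L^1}\le\frac\beta2.
\end{equation}
With $t_0=\max\{0,t-2L\}$, identity \eqref{energy} gives, for every weak
solution,
\begin{multline}\label{loc}
\frac12|u(t)|^2+\int_{t_0}^t\theta^2\Big[a(l(u))\|u\|^2+((k*u,u))+(f(u),u)-(g,u)\Big]dr\\
=\frac12\theta(t_0)^2|u(t_0)|^2+\int_{t_0}^t\theta\theta'|u|^2dr.
\end{multline}

\begin{lemma}\label{bound}
Assume $(H_1)$--$(H_3)$ and let $B$ be admissible. There is $C_B$ such that
every weak solution starting in $B$ satisfies
$|u(t)|+\|u\|_{(t,t+1)}\le C_B$ for all $t\ge0$. Moreover, $\cA$ is bounded in
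$X_b$.
\end{lemma}

\begin{proof}
Let $y(t)=\sup_{r\le t}\|u^+\|_{(r-L,r)}$ and $x=\|\theta u^+\|_{(t-2L,t)}$.
The first term on the right of \eqref{loc} is at most $|u_0|^2/2$, and the
second is at most $2xy(t)/(L\lambda_1)$. Using Lemma~\ref{pos}(ii) for $u^+$,
$(H_3)$ and \eqref{L}, we get
\[
\frac12|u(t)|^2+\beta x^2\le\frac12|u_0|^2+2Lc_0|\Omega|
+x\Big(\frac\beta2y(t)+\sqrt{2L}\,\|g\|_*+\|\cJ\phi\|_{(t_0,t)}\Big).
\]
Hence $\|u^+\|_{(t-L,t)}\le x\le\frac12y(t)+C$, where $C$ depends only on $B$.
As $y$ is finite and non-decreasing, $y(t)\le2C$. The same inequality then
bounds $|u(t)|$.

For $u\in\cK$ we repeat the argument with $u$ in place of $u^+$ and
$t_0=t-2L$. The terms containing $u_0$ and $\phi$ are absent, so the bound does
not depend on $u$.
\end{proof}

\begin{lemma}\label{AC}
Assume $(H_1)$--$(H_3)$. Let $u^n$ be weak solutions starting in an admissible
set, and let $t_n\to\infty$. Then a subsequence of $\uu^n(t_n)$ converges in
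$X_\gamma$ to a point of $\cA$.
\end{lemma}

\begin{proof}
Let $\phi^n$ be the initial histories and $v^n=(u^n)^+(\cdot+t_n)$. On
$(-t_n,\infty)$, the function $v^n$ solves \eqref{eq} with the additional force
$-A(\cJ\phi^n)(\cdot+t_n)$, which tends to zero in $L^2_{loc}(\R;V^*)$. By
Lemma~\ref{bound}, $|v^n(t)|+\|v^n\|_{(t,t+1)}$ is bounded uniformly in $n$ and
$t$. By \eqref{energy}, $f(v^n)v^n$ is bounded in $L^1(\Omega\times I)$ for
every bounded interval $I$. Step~3 of the Appendix then provides a subsequence
and a function $v$ such that, for every such $I$,
\begin{gather*}
v^n(t)\rightharpoonup v(t)\text{ in }H\text{ for all }t,\qquad
v^n\rightharpoonup v\text{ in }L^2(I;V),\\
v^n\to v\text{ in }L^2(I;H)\text{ and a.e.},\qquad
f(v^n)\to f(v)\text{ in }L^1(\Omega\times I).
\end{gather*}
In particular, $a(l(v^n))\to a(l(v))$ pointwise and boundedly. Since
$k\in L^1$ and the bounds are uniform in $t$, also
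$k*v^n\rightharpoonup k*v$ in $L^2(I;V)$. Thus $v\in\cK$.

Put $w^n=v^n-v$ and fix $t\in\R$. We subtract identity \eqref{loc} for $v$ from
the one for $v^n$, both taken on $(t-2L,t)$, and insert $v^n=v+w^n$ in the
quadratic terms. The mixed terms tend to zero by weak convergence, and the
terms containing $g$ or $\theta'$ cancel in the limit. By $(H_3)$ and Fatou's
lemma, $\liminf\int\theta^2(f(v^n),v^n)\ge\int\theta^2(f(v),v)$. Therefore
\[
\limsup_{n\to\infty}\Big[\frac12|w^n(t)|^2+\int_{t-2L}^t\theta^2
\big(m\|w^n\|^2+((k*w^n,w^n))\big)dr\Big]\le0.
\]
With $x_n=\|\theta w^n\|_{(t-2L,t)}$, Lemma~\ref{pos}(ii) gives
\begin{equation}\label{xn}
\frac12|w^n(t)|^2+m_*x_n^2\le x_n\int_0^\infty k^L(s)\|w^n\|_{(t-s-2L,t-s)}\,ds+o(1).
\end{equation}
Let $\Lambda=\sup_{r\in\R}\limsup_n\|w^n\|_{(r-L,r)}$, which is finite. By the
reverse Fatou lemma and \eqref{L}, the upper limit of the integral in
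\eqref{xn} is at most $2\|k^L\|_{L^1}\Lambda\le m_*\Lambda/2$. Hence
\[
\limsup_n\|w^n\|_{(t-L,t)}\le\limsup_nx_n\le\Lambda/2.
\]
As $t$ is arbitrary, $\Lambda=0$. So $w^n\to0$ in $L^2_{loc}(\R;V)$, and
\eqref{xn} yields $w^n(0)\to0$ in $H$. The uniform bound on
$\|w^n\|_{(r-1,r)}$ now implies $\vv^n(0)\to\vv(0)$ in $X_\gamma$. Finally,
$\|\uu^n(t_n)-\vv^n(0)\|_{X_\gamma}=e^{-\gamma t_n/2}\|\phi^n\|_\gamma\to0$.
\end{proof}

We can now state our first main result. It does not require uniqueness.

\begin{theorem}\label{thmA}
Assume $(H_1)$--$(H_3)$ and let $\gamma>0$. The set $\cA$ is non-empty, bounded
in $X_b$ and compact in $X_\gamma$. For each $t\ge0$, it coincides with the set
of states at time $t$ of the weak solutions starting in $\cA$. For every
admissible set $B$,
\[
\lim_{t\to\infty}\ \sup\big\{\dist(\uu(t),\cA):
u\text{ is a weak solution with }\uu(0)\in B\big\}=0.
\]
In particular, under $(D_\gamma)$ it attracts all bounded subsets of $X_\gamma$.
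\end{theorem}

\begin{proof}
Theorem~\ref{exist} and Lemma~\ref{AC} show that $\cA$ is non-empty and
attracting. The set $\cK$ is translation invariant. Also, by
Lemma~\ref{bound}, an element of $\cK$ continued after $t=0$ by any weak
solution is again in $\cK$. These two facts give the invariance. Since $\cA$ is
admissible and any sequence in $\cA$ can be written as $\uu^n(n)$ with
$\uu^n(0)\in\cA$, Lemma~\ref{AC} gives the compactness.
\end{proof}

Our next goal is the exponential attractor. In
Lemmas~\ref{diff}, \ref{reg} and \ref{cover} we assume $(H_1)$--$(H_4)$ and
$(D_\gamma)$. Since $k_n\le\kappa_\gamma e^{-\gamma n/2}$, we have
$\varepsilon_\sigma\to0$ as $\sigma\to0$. We fix $\sigma\in(0,\gamma)$ with
\begin{equation}\label{sigma}
\varepsilon_\sigma+\frac\sigma{2\lambda_1}\le\frac{m_*}2.
\end{equation}
By Lemma~\ref{J}(ii),
$\int_0^\infty e^{\sigma r}\|\cJ\phi\|^2dr\le C\|\phi\|_\gamma^2$.

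\begin{lemma}\label{diff}
\begin{enumerate}
\item[(i)] Let $w\in L^\infty(0,T;H)\cap L^2(0,T;V)$, with
$\ww(0)\in X_\gamma$, solve
\[
w'+\tilde aAw+A(k*w)+b=h,
\]
where $\tilde a(t)\ge m$ is bounded and measurable,
$b\in L^1(\Omega\times(0,T))$, $bw\ge0$ and $h\in L^2(0,T;V^*)$. Then, with
$C_0\ge1$ depending only on $m,k,\gamma,\lambda_1$,
\begin{equation}\label{lin}
\|\ww(t)\|_{X_\gamma}^2\le C_0e^{-\sigma t}\|\ww(0)\|_{X_\gamma}^2
+C_0\int_0^te^{-\sigma(t-r)}\|h\|_*^2\,dr.
\end{equation}
\item[(ii)] If $u,v$ are weak solutions starting in a bounded set
$B\subset X_\gamma$ and $w=u-v$, then, with $C$ and $c$ depending on $B$,
\begin{align}
\|\ww(t)\|_{X_\gamma}^2&\le C_0e^{-\sigma t}\|\ww(0)\|_{X_\gamma}^2
+C\int_0^te^{-\sigma(t-r)}(1+\|v\|^2)|w|^2dr,\label{sq}\\
\|\ww(t)\|_{X_\gamma}&\le Ce^{ct}\|\ww(0)\|_{X_\gamma}.\label{lip}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi$ be the initial history of $w$. We multiply \eqref{energy} by
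$e^{\sigma r}$ and use Lemma~\ref{pos}(i) and \eqref{sigma} to get
\[
\frac12e^{\sigma t}|w(t)|^2+\frac{m_*}2\int_0^te^{\sigma r}\|w\|^2dr
\le\frac12|w(0)|^2+\int_0^te^{\sigma r}\big(\|h\|_*+\|\cJ\phi\|\big)\|w\|\,dr.
\]
Estimate \eqref{lin} follows from Young's inequality, because $\sigma<\gamma$
and
\begin{equation}\label{norm}
\|\ww(t)\|_{X_\gamma}^2=|w(t)|^2+e^{-\gamma t}\|\phi\|_\gamma^2
+\int_0^te^{-\gamma(t-r)}\|w\|^2dr.
\end{equation}

(ii) The difference satisfies the equation in (i) with
\begin{equation}\label{bh}
\tilde a=a(l(u)),\qquad b=f_K(u)-f_K(v),\qquad
h=Kw-\big(a(l(u))-a(l(v))\big)Av.
\end{equation}
By $(H_4)$ and Lemma~\ref{bound}, $bw\ge0$ and
$\|h\|_*\le C(1+\|v\|)|w|$. This gives \eqref{sq}. Since
$\int_0^t\|v\|^2\le C(1+t)$, Gronwall's lemma gives \eqref{lip}.
\end{proof}

Weak solutions are therefore unique, and $S(t)(u_0,\phi)=\uu(t)$ is a
continuous semigroup on $X_\gamma$. By Theorem~\ref{thmA}, $\cA$ is its global
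attractor, and there is an absorbing ball $B_0\supset\cA$.

Let $F(r)=\int_0^rf_K$, so that $0\le F(r)\le f_K(r)r$. For $R>0$, let $\cB_R$
be the set of pairs $(\phi(0),\phi)$ with $\phi\in H^1_{loc}((-\infty,0];H)$ and
\[
\|\phi(s)\|^2+\int_\Omega F(\phi(s))\,dx
+\int_{s-1}^s\big(|A\phi|^2+|\phi'|^2\big)dr\le R\qquad\text{for all }s\le0.
\]
This set is bounded in $X_\gamma$. It is closed by weak lower semicontinuity
and Fatou's lemma. We shall use that
\begin{equation}\label{acc}
(f_K(v),Av)\ge0\qquad\text{if }v\in D(A)\text{ and }f_K(v)\in H.
\end{equation}
Indeed, the Yosida approximations $f_\epsilon$ of $f_K$ are Lipschitz and
non-decreasing, so $(f_\epsilon(v),Av)\ge0$. They converge pointwise to $f_K$
and satisfy $|f_\epsilon|\le|f_K|$.

\begin{lemma}\label{reg}
\begin{enumerate}
\item[(i)] For every $R$ there is $R'$ such that $S(t)\cB_R\subset\cB_{R'}$ for
all $t\ge0$.
\item[(ii)] There is $R_0$ such that
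$\dist(S(t)B_0,\cB_{R_0})\le Ce^{-\sigma t/2}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ start at a point $z$ of a bounded set $B\subset X_\gamma$. The
functions $\tilde a=a(l(u))$ and $\tilde g=g+Ku$ are continuous, and bounded
uniformly in $z$ and $t$. Given
$\tilde z=(\tilde\phi(0),\tilde\phi)\in\cB_R$, let $v$ be the solution from
Theorem~\ref{exist} of
\[
v'+\tilde aAv+A(k*v)+f_K(v)=\tilde g,\qquad\vv(0)=\tilde z.
\]
Since $u$ solves the same equation, \eqref{lin} with $h=0$ gives
\[
\|\uu(t)-\vv(t)\|_{X_\gamma}^2\le C_0e^{-\sigma t}\|z-\tilde z\|_{X_\gamma}^2.
\]
It suffices to show that $\vv(t)\in\cB_{R'}$ for all $t\ge0$, with $R'$
depending only on $B$ and $R$. Then (i) follows with $\tilde z=z$, and (ii)
with $\tilde z=0$.

We test the Galerkin equations of the Appendix with $e^{\sigma r}Av_n$. By
\eqref{acc}, \eqref{sigma} and Lemma~\ref{pos}(i) with $E=D(A)$,
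\[
\frac12e^{\sigma t}\|v_n(t)\|^2+\frac{m_*}2\int_0^te^{\sigma r}|Av_n|^2dr
\le\frac R2+\int_0^te^{\sigma r}\big(|\tilde g|+|\cJ A\tilde\phi|\big)|Av_n|\,dr.
\]
Lemma~\ref{J}(ii) in $H$ bounds
$\int_0^\infty e^{\sigma r}|\cJ A\tilde\phi|^2dr$. Letting $n\to\infty$, we get
\[
\|v(t)\|^2+\int_t^{t+1}|Av|^2dr\le C\qquad\text{for all }t\ge0.
\]
Consequently $v'+f_K(v)=G$, where $G=\tilde g-\tilde aAv-k*Av$ satisfies
$\int_t^{t+1}|G|^2\le C$. In particular, $v'$ is integrable on
$\Omega\times(0,T)$ for all $T$. So, for a.e.\ $x$, the function $v(x,\cdot)$
is locally absolutely continuous, and
\[
\partial_tF(v)+F(v)\le f_K(v)G-f_K(v)^2+f_K(v)v\le-\tfrac12f_K(v)^2+G^2+v^2.
\]
Multiplying by $e^t$ and integrating, first in time and then in $x$, we obtain
\[
\int_\Omega F(v(t))\,dx+\int_t^{t+1}|f_K(v)|^2dr\le C.
\]
Hence $\int_t^{t+1}|v'|^2\le C$. As $v(0)=\tilde\phi(0)$, the claim follows.
\end{proof}

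Let $\cB$ be the closure of $\bigcup_{t\ge0}S(t)\cB_{R_0}$. It is positively
invariant and contained in some $\cB_{R_1}$. By Lemma~\ref{reg}(ii),
$\cA\subset\cB_{R_0}\subset\cB$. For a solution starting in $\cB$ and
$0\le\tau\le1$, the bound on $u'$ gives, for all $s\in\R$,
\begin{equation}\label{shift}
|u(s+\tau)-u(s)|^2\le C\tau,\qquad\int_{s-1}^s|u(r+\tau)-u(r)|^2dr\le C\tau^2.
\end{equation}
Together with $\|w\|^2\le|w|\,|Aw|$ and the bound on $Au$, this yields
\begin{equation}\label{holder}
\|S(t+\tau)z-S(t)z\|_{X_\gamma}\le C\tau^{1/2}
\qquad(z\in\cB,\ t\ge0,\ 0\le\tau\le1).
\end{equation}

The following lemma is the reason why no growth condition is needed. It assumes
a sign for $b$, but no bound.

\begin{lemma}\label{key}
Let $T,R>0$. Let $\mathcal W_R$ be the set of functions $w$ as in
Lemma~\ref{chain} for which
\[
bw\ge0,\qquad\|w\|_{L^\infty(0,T;H)}+\|w\|_{(0,T)}+\|\xi\|_{L^2(0,T;V^*)}\le R.
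\]
Then $\mathcal W_R$ is relatively compact in $L^2(0,T;H)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $\int_Qbw\le2R^2$. Take
\[
\psi(r)=\frac{r^2}{1+r^2},\qquad\Psi(r)=r-\arctan r.
\]
Since $|\psi(r)|\le|r|$, we have $|b\psi(w)|\le bw$ pointwise. Let
$Y=H_0^{N+1}(\Omega)\subset C^1_b(\Omega)$. For $\zeta\in Y$ we have
$\|\psi(w)\zeta\|\le C\|w\|\,\|\zeta\|_Y$. Thus \eqref{renorm} gives
\[
\|\partial_t\Psi(w)\|_{L^1(0,T;Y^*)}
\le C\int_0^T\|\xi\|_*\|w\|\,dt+C\int_Qbw\le CR^2.
\]
Moreover, $\|\Psi(w)\|_{(0,T)}\le R$. As $V$ is compactly embedded in
$H\subset Y^*$, a set which is bounded in $L^2(0,T;V)$ and has time derivatives
bounded in $L^1(0,T;Y^*)$ is relatively compact in $L^2(0,T;H)$
\cite[Corollary~4]{Si}.

Hence every sequence in $\mathcal W_R$ has a subsequence $w_n$ such that
$\Psi(w_n)$ converges in $L^2(Q)$ and a.e. Since $\Psi$ is a homeomorphism of
$\R$, the functions $w_n$ converge a.e. By dominated convergence, $\arctan w_n$
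converges in $L^2(Q)$, and so does $w_n=\Psi(w_n)+\arctan w_n$.
\end{proof}

\begin{lemma}\label{cover}
There are $T>0$ and $M\in\mathbb N$ with the following property. If
$U\subset\cB$ has diameter at most $\rho>0$, then $S(T)U$ is a union of at most
$M$ sets of diameter at most $\rho/2$.
\end{lemma}

\begin{proof}
Choose $T$ with $C_0e^{-\sigma T}=1/8$. Denote by $u_z$ the solution starting at
$z$. Let $z,z'\in U$ and $w=u_z-u_{z'}$. Solutions starting in $\cB$ are
bounded in $V$, so \eqref{sq} gives
\begin{equation}\label{quasi}
\|S(T)z-S(T)z'\|_{X_\gamma}^2\le\frac{\rho^2}8+C_1\|w\|_{L^2(0,T;H)}^2,
\end{equation}
with $C_1>0$ independent of $U$ and $\rho$. In the notation \eqref{bh}, we have
$w'=\xi-b$ with $\xi=h-\tilde aAw-A(k*w)$. By \eqref{lip}, \eqref{norm} and
Lemma~\ref{J}, $w/\rho\in\mathcal W_R$ for some $R$ which is also independent
of $U$ and $\rho$.

By Lemma~\ref{key}, we can split $\mathcal W_R$ into finitely many sets, say
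$M$, of diameter at most $(8C_1)^{-1/2}$ in $L^2(0,T;H)$. Fix $z_*\in U$, and
sort the points $z\in U$ according to which of these sets contains
$(u_z-u_{z_*})/\rho$. For $z,z'$ in the same class, the right-hand side of
\eqref{quasi} is at most $\rho^2/4$.
\end{proof}

We are ready for our second main result.

\begin{theorem}\label{thmB}
Assume $(H_1)$--$(H_4)$ and let $\gamma>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_{n\ge0}e^{\gamma n}\big(\int_n^{n+1}|k(s)|\,ds\big)^2<\infty$.
\item[(b)] Problem \eqref{P} has a weak solution for every datum in $X_\gamma$.
\item[(c)] Problem \eqref{P} generates a continuous semigroup $S$ on $X_\gamma$
with an exponential attractor. That is, there are a compact set $\cM$ and
$\eta>0$ such that $S(t)\cM\subset\cM$, $\dim\cM<\infty$ and
$\dist(S(t)B,\cM)\le C_Be^{-\eta t}$ for every bounded $B\subset X_\gamma$ and
all $t\ge0$.
\end{enumerate}
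In this case $\cA\subset\cM$ is the global attractor of $S$. It is connected,
it has finite fractal dimension, and
\begin{equation}\label{regA}
\sup_{u\in\cK}\ \operatorname*{ess\,sup}_{t\in\R}\
\big(|u'(t)|+|Au(t)|+|f(u(t))|\big)<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{J}(iii). Assume (a).

\emph{Construction of $\cM$.} Let $d>0$ bound the diameter of $\cB$. By
Lemma~\ref{cover} and induction, $S(nT)\cB$ is a union of at most $M^n$
non-empty sets of diameter at most $2^{-n}d$. Let $E_n$ consist of one point
from each of them, and put
\[
\cM=\overline{\bigcup_{n\ge0}\ \bigcup_{t\ge0}S(t)E_n}\subset\cB.
\]
This set is positively invariant. Fix $j\ge1$. If $n\ge j$ or $t\ge jT$, then
$S(t)E_n\subset S(jT)\cB$, which is covered by $M^j$ balls of radius $2^{-j}d$.
The rest of the union consists of at most $jM^j$ arcs
$\{S(t)z:0\le t\le jT\}$. By \eqref{holder}, each arc is covered by $Cj4^j$
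such balls. Hence $\cM$ is compact and $\dim\cM\le2+\log_2M$.

\emph{Exponential attraction.} By construction,
$\dist(S(t)\cB,\cM)\le2d\,2^{-t/T}$. We extend this to $B_0$ by the
transitivity argument of \cite{FGMZ}. Let $z\in B_0$ and $\epsilon\in(0,1)$. By
Lemma~\ref{reg}(ii), there is $z'\in\cB$ within distance
$Ce^{-\sigma(1-\epsilon)t/2}$ of $S((1-\epsilon)t)z$. Applying \eqref{lip} on
the bounded set $\cB\cup\bigcup_{s\ge0}S(s)B_0$, we get
\[
\dist(S(t)z,\cM)\le Ce^{c\epsilon t-\sigma(1-\epsilon)t/2}+2d\,2^{-\epsilon t/T}.
\]
For small fixed $\epsilon$ both terms decay exponentially. Since $B_0$ is
absorbing, (c) follows.

\emph{The global attractor.} The invariance of $\cA$ gives $\cA\subset\cM$. It
also gives $\cA\subset S(nT)\cB$ for all $n$, so
\begin{equation}\label{dimA}
\dim\cA\le\log_2M.
\end{equation}
The sets $S(t)B_0$ are connected, contain the compact set $\cA$, and eventually
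lie in any neighborhood of it. So $\cA$ is connected.

\emph{Regularity.} Let $u\in\cK$. All its states lie in $\cB$. We apply
\eqref{sq} to $u(\cdot+\tau)$ and $u$, and let the initial time tend to
$-\infty$. By \eqref{shift},
\[
|u(t+\tau)-u(t)|^2\le C\int_{-\infty}^te^{-\sigma(t-r)}|u(r+\tau)-u(r)|^2dr
\le C\tau^2.
\]
Hence $|u'|\le C$. For a.e.\ $t$, equation \eqref{eq} holds in $H$. Multiplying
it by $Au$ and using \eqref{acc}, we find that $p=|Au|$ satisfies
$mp\le C+|k|*p$. Write $|k|=m\varrho+\varrho_0$, where $\varrho,\varrho_0\ge0$,
$\|\varrho\|_{L^1}\le1/2$ and $\varrho_0$ is bounded with bounded support. As
$\sup_t\int_{t-1}^tp^2\le R_1$, the function $\varrho_0*p$ is bounded. Thus
$p\le C_2+\varrho*p$, and so
\[
(p-2C_2)_+\le\varrho*(p-2C_2)_+.
\]
Taking the norm $\sup_t\|\cdot\|_{L^2(t-1,t)}$ on both sides gives $p\le2C_2$
a.e. The equation then bounds $|f(u)|$, which proves \eqref{regA}.
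\end{proof}

Theorem~\ref{thmB} identifies the exact range of $\gamma$. For instance, when
$k(s)=s^{-\alpha}e^{-\delta s}$ with $0\le\alpha<1$, it is $0<\gamma<2\delta$,
together with $\gamma=2\delta$ if $\alpha>1/2$. We now show that the other
conditions on the kernel cannot be weakened. Part (ii) is in the spirit of a
theorem of Murakami \cite{Mu} on scalar Volterra equations.

\begin{proposition}\label{sharp}
Let $0\le k\in L^1(\R^+)$, $a\equiv m$ and $f=g=0$.
\begin{enumerate}
\item[(i)] If $k$ is non-increasing and $(H_2)$ fails, then, after a suitable
dilation of $\Omega$, there are periodic solutions of arbitrarily large
amplitude. Hence no bounded set attracts all solutions.
\item[(ii)] Assume $(H_2)$. If a compact set $\cM\subset X_\gamma$ attracts the
bounded subsets of $X_b$ at an exponential rate, then
$\int_0^\infty e^{\epsilon s}k(s)\,ds<\infty$ for some $\epsilon>0$.
\end{enumerate}
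\end{proposition}

\begin{proof}
(i) Since $k_c(0)\ge0$, $k_c(\infty)=0$ and $\inf k_c\le-m$, there is
$\omega>0$ with $k_c(\omega)=-m$. The function
\[
\Sigma(s)=\sum_{j\ge0}\Big[k\Big(s+\frac{2j\pi}\omega\Big)
-k\Big(s+\frac{(2j+1)\pi}\omega\Big)\Big]
\]
is non-negative, and
\[
k_c(\omega)=\int_0^{\pi/\omega}\Sigma(s)\cos(\omega s)\,ds,\qquad
I:=\int_0^\infty k(s)\sin(\omega s)\,ds=\int_0^{\pi/\omega}\Sigma(s)\sin(\omega s)\,ds.
\]
As $k_c(\omega)\ne0$, we have $I>0$. Dilate $\Omega$ so that
$\lambda_1=\omega/I$. Then $i\omega+\lambda_1(m+k_c(\omega)-iI)=0$, so every
multiple of $\cos(\omega t)e_1$ is a solution.

(ii) Consider the solutions $u^j=y_j(t)\lambda_j^{-1/2}e_j$, where $y_j=1$ for
$t\le0$ and
\[
\lambda_j^{-1}y_j'+my_j+k*y_j=0\qquad\text{for }t>0.
\]
Their initial data are bounded in $X_b$. By Lemma~\ref{bound}, a subsequence of
$y_j$ converges weakly in $L^2_{loc}(\R)$ to a function $y$ with $y=1$ for $t<0$
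and $my+k*y=0$ for $t>0$. For fixed $t$, the states $\uu^j(t)$ are bounded and
mutually orthogonal, so they tend weakly to zero. Since $\cM$ is compact, along
the subsequence we have
\[
e^{-\gamma/2}\|y\|_{L^2(t-1,t)}\le\liminf_j\|\uu^j(t)\|_{X_\gamma}
\le\liminf_j\dist(\uu^j(t),\cM)\le Ce^{-\eta t}
\]
for some $\eta>0$. Thus the Laplace transform $\hat y$ is analytic in
$\operatorname{Re}\lambda>-\eta$. Transforming the equation for $y$ gives
\[
\hat k(\lambda)\big(1-\lambda\hat y(\lambda)\big)=\hat k(0)+m\lambda\hat y(\lambda),
\qquad\operatorname{Re}\lambda>0.
\]
So $\hat k$ extends analytically to a neighborhood of $0$. By Landau's theorem,
the abscissa of convergence of the Laplace transform of a non-negative function
is a singular point \cite[Chapter~II, \S5]{W}. This abscissa is therefore
negative.
\end{proof}

We end with the local equation, for which the dimension bound is uniform in the
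nonlinearity.

\begin{corollary}
Assume $(H_1)$--$(H_4)$ and $(D_\gamma)$, with $a\equiv m$. Then the
Coleman--Gurtin equation \eqref{P} has an exponential attractor in $X_\gamma$.
The fractal dimension of its global attractor is bounded by a constant which
depends only on $\Omega$, $m$, $k$, $\gamma$ and $K$.
\end{corollary}

\begin{proof}
Now $h=Kw$ in \eqref{bh}. Hence the constants in \eqref{lip}, and the numbers
$T$, $C_1$, $R$ and $M$ in the proof of Lemma~\ref{cover}, depend only on the
listed quantities. The claim follows from Theorem~\ref{thmB} and \eqref{dimA}.
\end{proof}

\section*{Appendix}

\textbf{Proof of Lemma~\ref{chain}.} Extend $w$ by even reflection, and $\xi$
and $b$ by odd reflection, across $t=0$ and $t=T$. Mollifying in time gives
$w_\epsilon'=\xi_\epsilon-b_\epsilon$. Every element of $V\cap L^\infty(\Omega)$
is a limit, in $V$ and boundedly a.e., of test functions. So this equation may
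be tested with such elements, and \eqref{renorm} holds for $w_\epsilon$ and for
$w_\epsilon-w_{\epsilon'}$.

Take $\psi=\arctan$ and $\zeta=1$ in the latter identity, and average over the
initial time. This gives
\begin{multline*}
\sup_t\int_\Omega\Psi(w_\epsilon-w_{\epsilon'})\,dx
\le\frac1T\int_Q\Psi(w_\epsilon-w_{\epsilon'})\\
+\|\xi_\epsilon-\xi_{\epsilon'}\|_{L^2(0,T;V^*)}\|w_\epsilon-w_{\epsilon'}\|_{(0,T)}
+\frac\pi2\|b_\epsilon-b_{\epsilon'}\|_{L^1(Q)}\longrightarrow0.
\end{multline*}
For each $\tau>0$ we have $|r|\le\tau+C_\tau\Psi(r)$. Hence $w_\epsilon\to w$ in
$C([0,T];L^1(\Omega))$. Being bounded in $H$, the function $w$ is then weakly
continuous in $H$. For general $\psi$ and $\zeta$, we have
$\psi(w_\epsilon)\zeta\to\psi(w)\zeta$ in $L^2(0,T;V)$ and boundedly in
measure. So \eqref{renorm} holds for $w$ between any two times.

Finally, take $\zeta=1$ and $\psi_n(r)=n\tanh(r/n)$. Then
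$\psi_n(r)/r\uparrow1$, $\Psi_n(r)\uparrow r^2/2$ and $\psi_n(w)\to w$ in
$L^2(0,T;V)$. Monotone convergence, applied to the positive and negative parts
of $bw$, gives $bw\in L^1(Q)$ and \eqref{energy} between any two times. Thus
$|w(\cdot)|$ is continuous, and $w\in C([0,T];H)$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{exist}.} The Dirichlet heat semigroup
maps $H$ into $L^\infty(\Omega)$ with norm at most $Ct^{-N/4}$ \cite{Da}. Hence
$D(A^N)\subset V\cap L^\infty(\Omega)$ continuously, and each $e_j$ is bounded.
Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$.

\textbf{Step 1.} (Galerkin scheme) We look for $u_n$ with $u_n=\phi$ for $t<0$,
$u_n(0)=P_nu_0$, $u_n(t)\in P_nH$ for $t\ge0$, and
\[
(u_n',e_j)+a(l(u_n))((u_n,e_j))+((k*u_n^++\cJ\phi,e_j))+(f(u_n),e_j)=(g,e_j),
\qquad j\le n.
\]
After integration in time, this is a finite system of Volterra equations with
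continuous data. It has a local solution, which can be continued as long as it
stays bounded \cite[Chapter~12]{GLS}.

\textbf{Step 2.} (Energy estimate) Testing with $u_n$ and using
Lemma~\ref{pos}(i) with $\sigma=0$, we obtain
\begin{multline*}
\frac12|u_n(t)|^2+\beta\|u_n\|_{(0,t)}^2
+\int_0^t\!\!\int_\Omega\big(f(u_n)u_n+\nu u_n^2+c_0\big)dx\,dr\\
\le\frac12|u_0|^2+c_0|\Omega|t+\int_0^t\big(\|g\|_*+\|\cJ\phi\|\big)\|u_n\|\,dr.
\end{multline*}
So $u_n$ is global. For every $T$, it is bounded in
$L^\infty(0,T;H)\cap L^2(0,T;V)$, and $f(u_n)u_n$ is bounded in $L^1(Q)$, where
$Q=\Omega\times(0,T)$.

\textbf{Step 3.} (Compactness) This step uses only these bounds, a bound on the
memory term in $L^2(0,T;V)$, and the equation tested with each $e_j$. For
measurable $Z\subset Q$ and $\rho>0$,
\[
\int_Z|f(u_n)|\le|Z|\max_{|r|\le\rho}|f(r)|+\frac C\rho.
\]
Thus $f(u_n)$ is equi-integrable. For each $j$, so is $\frac d{dt}(u_n,e_j)$.
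By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
satisfies $u_n(t)\rightharpoonup u(t)$ in $H$ for all $t$, and
$u_n\rightharpoonup u$ in $L^2(0,T;V)$ for all $T$. The inequality
$|w|^2\le|P_jw|^2+\lambda_{j+1}^{-1}\|w\|^2$ then gives $u_n\to u$ in
$L^2(0,T;H)$ and, along a further subsequence, a.e. By Vitali's theorem,
$f(u_n)\to f(u)$ in $L^1(Q)$.

\textbf{Step 4.} (Passage to the limit) We have $a(l(u_n))\to a(l(u))$
pointwise and boundedly, and $k*u_n^+\rightharpoonup k*u^+$ in $L^2(0,T;V)$.
Hence $u(0)=u_0$, and $u$ satisfies \eqref{eq} tested with each $e_j$. If
$\varphi\in C_c^\infty(\Omega)$, then $P_j\varphi\to\varphi$ in $D(A^N)$, and so
in $V\cap L^\infty(\Omega)$. Therefore \eqref{eq} holds in the sense of
distributions. The proof for given $\tilde a$ and $\tilde g$ is the same. \qed

\end{document}
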